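# Heat kernel upper bounds from lower bounds, without symmetry or locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li–Sun and Gao–Song–Yu–Zhang recently proved a conjecture of Grigor'yan, Hu and Lau: for a local symmetric Dirichlet form, a near-diagonal lower bound on the heat kernel implies the sub-Gaussian upper bound. We strengthen this in three ways. First, we prove a sharp version for arbitrary diffusions on doubling spaces, with no symmetry or invariant measure assumed. Second, we show that a lower bound on a fixed proportion of each ball suffices, and that for conservative processes this weaker hypothesis is necessary. Third, we replace locality by a smoothness condition on the jump kernel that does not restrict its size. Consequently, for symmetric pure jump processes, the parabolic Harnack inequality is equivalent to this condition together with the near-diagonal lower bound for the global heat kernel.

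## 1. Introduction

### Previous results

Grigor'yan, Hu and Lau [GHL] considered a symmetric Dirichlet form on a space with $\mu(B(x,r))\ge cr^\alpha$. They showed that the near-diagonal lower estimate
$$p_t(x,y)\ge ct^{-\alpha/\beta}\qquad\text{for }d(x,y)<\delta t^{1/\beta}$$
implies $p_t\le Ct^{-\alpha/\beta}$. They conjectured that for local regular forms it implies the full sub-Gaussian upper bound. This was proved by Li and Sun [LS] and by Gao, Song, Yu and Zhang [GSYZ]. Li and Sun also remark that the result extends to doubling measures. Both papers use symmetry, locality, and the lower bound on a whole ball.

For jump processes, the known results assume some quantitative control on how fast the process moves.

- Grigor'yan, Hu and Hu [GHH, Theorem 2.9] combine the near-diagonal lower estimate with two-sided jump kernel bounds and a survival estimate.
- Murugan [Mu] characterizes stable-like estimates by two-sided jump kernel bounds and a capacity bound.
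- Chen, Kumagai and Wang [CKW2] prove that the parabolic Harnack inequality is equivalent to the smoothness condition (UJS) of Barlow, Bass and Kumagai [BBK] together with a lower bound for the process *killed on leaving a ball*. That lower bound contains a survival estimate.

The standard characterizations of upper bounds [GH, CKW1] concern symmetric processes, and use Faber–Krahn inequalities together with exit time or cutoff conditions.

### What is new

1. **No symmetry (Theorem 1).** For every diffusion on a doubling space, the near-diagonal lower bound implies the parabolic Harnack inequality and a sharp sub-Gaussian upper bound.
2. **A necessary and sufficient hypothesis (Theorem 2).** The lower bound is needed only on a fixed proportion of each ball. This gives a characterization of heat kernel upper bounds, valid for non-symmetric processes with or without jumps.
3. **No locality (Theorem 3).** Under (UJS), the lower bound for the global heat kernel forces the upper bound on the jump kernel, and hence on the heat kernel.

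Corollary 4 states the consequences for Dirichlet forms. It contains the theorem of [LS, GSYZ], and it removes the killing from the criterion of [CKW2].

### Sources of the methods

The annulus count in Step 1 of Lemma 6 is the idea of [LS, GSYZ]. In place of the Nash inequality we use a growth argument in the style of Landis and Krylov–Safonov [KS]. Time-integrated tail terms like ours appear in [KW]. Passing from a killed lower bound to the Harnack inequality goes back to Fabes and Stroock [FS], and to [BBK, CKW2] for jump processes. The form of Theorem 1 parallels Escauriaza's bounds for non-divergence operators [E], and general volume gauges are used as in [BCS]. The main new arguments are in Sections 7 and 8.

## 2. Setting and results

### The space

Let $(M,d)$ be a separable metric space and $\mu$ a locally finite Borel measure of full support. Write $B(x,r)$ for the open ball, $\bar B(x,r)=\{y:d(x,y)\le r\}$, and $V(x,r)=\mu(B(x,r))$. Averages with respect to $\mu$ or $\mu\otimes\mu$ are written $\operatorname{avg}$. The constants $c,C>0$ depend only on the constants in the hypotheses.

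A *gauge* is a function $v:M\times(0,\infty)\to(0,\infty)$, nondecreasing in $r$, such that for some $\alpha>0$
$$v(x,R)\le C(R/r)^\alpha v(z,r)\qquad(0<r\le R,\ d(x,z)\le R).$$
For example, $r^\alpha$ is a gauge. Volume doubling (VD) says that $V$ is a gauge. **Whenever (VD) is assumed, we take $v=V$.** Reverse doubling (RVD) says that, for some $\alpha'>0$,
$$V(x,r)\le C(r/R)^{\alpha'}V(x,R)\qquad(0<r\le R<\operatorname{diam}M).$$

Let $\phi$ be an increasing homeomorphism of $[0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
$$c(R/r)^{\beta_1}\le\phi(R)/\phi(r)\le C(R/r)^{\beta_2}\qquad(0<r\le R).$$
Put $\rho=\phi^{-1}$. When $\beta_1>1$, put
$$\Phi(R,t)=\sup_{r>0}\Big(\frac Rr-\frac t{\phi(r)}\Big).$$
For $\phi(r)=r^\beta$ this is a constant multiple of $(R^\beta/t)^{1/(\beta-1)}$. For each fixed $a>0$,
$$\Phi(R,t)\ge \frac R{\rho(t)}-1,\qquad \Phi(\rho(t),t)\le C,\qquad \Phi(aR,t)\asymp\Phi(R,at)\asymp\Phi(R,t).\tag{2.1}$$
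The first two bounds are immediate. For the comparisons, let $a\ge1$ and choose $L$ with $\phi(Lr)\ge aL\phi(r)$ for all $r$. Then $\Phi(R,at)\ge\Phi(R,t)/L$. Now use $\Phi(aR,t)=a\Phi(R,t/a)$.

### The process

Let $X$ be a strong Markov process on $M$ with a right-continuous filtration, Borel transition function $P_t(x,dy)$, lifetime $\zeta$ and cemetery $\partial$. Its paths are right-continuous with left limits in $M$ on $[0,\zeta)$. Functions vanish at $\partial$.

We assume that $X$ has a *jump kernel*. This is a Borel function $J\ge0$ satisfying the Lévy system formula
$$\mathbb E_x\sum_{\substack{0<s\le\tau,\ s<\zeta\\ X_s\ne X_{s-}}}F(s,X_{s-},X_s)=\mathbb E_x\int_0^{\tau\wedge\zeta}\!\!\int_MF(s,X_s,y)J(X_s,y)\,\mu(dy)\,ds\tag{2.2}$$
for all $x$, all stopping times $\tau$ and all Borel $F\ge0$. We call $X$ a *diffusion* if its paths are continuous on $[0,\zeta)$, and then we take $J=0$. Set
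$$\mu_t(A)=\int_MP_t(x,A)\,\mu(dx),\qquad \sigma_r=\inf\{s<\zeta:d(X_s,X_0)>r\},$$
with $\inf\emptyset=\infty$.

A bounded Borel function $u\ge0$ on $[a,b]\times M$ is *caloric* in $[a,b]\times D$ if
$$u(t,z)=\mathbb E_z\,u(t-\tau,X_\tau),\qquad\tau=s\wedge\sigma_r,$$
whenever $a\le t-s\le t\le b$ and $\bar B(z,r)\subset D$. By the strong Markov property, $(t,z)\mapsto P_t(z,A)$ is caloric everywhere.

### The conditions

Fix $T\in(0,\infty]$. Conditions involving $t$ are required for all $x\in M$ and $0<t<T$, with uniform constants $\delta,\varepsilon\in(0,1)$ and $L,\Lambda\ge1$.

*Lower bounds.*

- **(NLE)** $P_t(x,dy)\ge c\,v(x,\rho(t))^{-1}\mu(dy)$ on $B(x,\delta\rho(t))$.
- **(NDL)** The same bound holds for $\mathbb P_x(X_t\in dy,\ \sigma_{L\rho(t)}>t)$.
- **(PLE)** $P_t(x,dy)\ge c\,v(x,\rho(t))^{-1}\mu(dy)$ on *some* Borel set $G_{t,x}\subset B(x,C\rho(t))$ with $\mu(G_{t,x})\ge c\,v(x,\rho(t))$.
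- **(mass)** $P_t(x,B(x,\rho(t)/\varepsilon))\ge\varepsilon$.
- **(spread)** $P_t(x,A)\le1-\varepsilon$ whenever $\mu(A)\le\varepsilon\,v(x,\rho(t))$.

Under (VD), (NLE) implies the partial lower estimate (PLE). For any gauge, (PLE) implies (mass) and (spread), by integration over $G_{t,x}\setminus A$.

*Upper bounds.*

- **(L¹)** $\mu_t\le\Lambda\mu$.
- **(UE)** $P_t(x,dy)\le C\,v(x,\rho(t))^{-1}e^{-c\Phi(d(x,y),t)}\mu(dy)$.
- **(UHK)** $P_t(x,dy)\le Ch_t(x,y)\,\mu(dy)$, where
$$h_t(x,y)=\frac1{V(x,\rho(t))}\wedge\frac t{V(x,d(x,y))\,\phi(d(x,y))}.$$

Condition (L¹) is automatic if $X$ is $\mu$-symmetric or $\mu$ is invariant.

*Jump conditions*, required for almost every pair $x\ne y$.

- **(J≤)** $J(x,y)\le C/\big(V(x,d(x,y))\,\phi(d(x,y))\big)$.
- **(UJS)** For all $0<r\le d(x,y)/2$,
$$J(x,y)\le C\operatorname{avg}_{B(x,r)}J(\cdot,y)\qquad\text{and}\qquad J(x,y)\le C\operatorname{avg}_{B(y,r)}J(x,\cdot).$$
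- **(AJ)** For all $0<r\le d(x,y)/4$,
$$J(x,y)\le C_J\Big(\operatorname{avg}_{B(x,r)\times B(y,r)}J+\frac1{V(x,r)\phi(r)}\Big).$$

In (UJS) and (AJ) we also require $J$ to be integrable on every product of two balls at positive distance. This is automatic for regular Dirichlet forms when balls are relatively compact.

Each of (J≤) and (UJS) implies (AJ). Condition (UJS) holds for every diffusion. It does not involve $\phi$, and it is unchanged when $J$ is multiplied by a constant.

*The Harnack inequality* (for $T=\infty$).

- **(PHI)** There is $\eta\in(0,1)$ such that, for all $x$ and $t$, every $u$ caloric in $[0,5t]\times B(x,\rho(t)/\eta)$ satisfies
$$\sup_{[t,2t]\times B(x,\eta\rho(t))}u\le C\inf_{[4t,5t]\times B(x,\eta\rho(t))}u.$$

### Main results

**Theorem 1 (arbitrary diffusions).** *Assume (VD), $\beta_1>1$ and $T=\infty$. Let $X$ be any diffusion satisfying (NLE). Then (NDL) and (PHI) hold, $\mu_t$ is finite on balls, and for some $\delta'>0$,*
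$$\frac{c\,\mathbf 1_{\{d(x,y)<\delta'\rho(t)\}}}{V(x,\rho(t))}\,\mu_t(dy)\le P_t(x,dy)\le\frac{Ce^{-c\Phi(d(x,y),t)}}{V(x,\rho(t))}\,\mu_t(dy).\tag{2.3}$$
*In particular, (UE) holds if and only if (L¹) does.*

**Theorem 2 (characterization of upper bounds).**

*(i) Let $X$ be a diffusion, $\beta_1>1$, and $v$ any gauge. Then (mass), (spread) and (L¹) imply (UE).*

*(ii) Assume (VD), and allow jumps. The following are equivalent:*

- *(a) (UHK) holds and $\inf_{x\in M,\,t<T}P_t(x,M)>0$;*
- *(b) (PLE), (L¹) and (J≤) hold;*
- *(c) (mass), (spread), (L¹) and (J≤) hold.*

*For diffusions with $\beta_1>1$, (J≤) is vacuous and (UHK) may be replaced by (UE).*

**Theorem 3 (lower bounds control the jumps).** *Assume (VD), (RVD) and $T=\infty$.*

*(i) Suppose that (mass) holds and $\Lambda^{-1}\mu\le\mu_t\le\Lambda\mu$ for all $t$. Then (AJ) implies (J≤).*

*(ii) Suppose that (L¹) holds. Then (NLE) and (UJS) together imply (J≤), (UHK), (NDL) and (PHI).*

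In the next statement, $M$ is locally compact and $X$ is the Hunt process of a regular symmetric Dirichlet form on $L^2(M,\mu)$. Its jump measure has a density, possibly zero, and killing is allowed. As usual, the conditions on $P_t$ are read for each $t$ and almost every $x$, and (PHI) is read off a properly exceptional set.

**Corollary 4 (Dirichlet forms).**

*(i) If the form is local and $\beta_1>1$, then (PLE) implies (UE), for any gauge. If also (VD) holds and the form is conservative, then*
$$\mathrm{(UE)}\iff\mathrm{(PLE)}.$$

*(ii) Assume (VD), (RVD), $T=\infty$, and that balls are relatively compact. Then (NLE) and (UJS) imply (UHK) and (PHI). If the form is conservative, then*
$$\mathrm{(UHK)}\iff\mathrm{(PLE)}+\mathrm{(AJ)}.$$

*(iii) In the setting of (ii), let the form be of pure jump type and let $\mu(M)=\infty$. Then the parabolic Harnack inequality $\mathrm{PHI}(\phi)$ of [CKW2] satisfies*
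$$\mathrm{PHI}(\phi)\iff\mathrm{(NLE)}+\mathrm{(UJS)}.$$

The theorem of [LS, GSYZ], whose hypotheses hold up to a radius $r_0\le\infty$, is the following case of (i):
$$v=r^\alpha,\qquad\phi=r^\beta,\qquad T=\delta r_0^\beta,\qquad G_{t,x}=B(x,\delta t^{1/\beta}).$$
The time range extends to $t<r_0^\beta$ by the semigroup property, as explained after [LS, Theorem 1.1].

## 3. Exit times

In Sections 3 and 4 we use the following hypothesis.

**(J₀)** Either $X$ is a diffusion, or (VD) holds and (J≤) holds at *every* pair $x\ne y$.

Summing over dyadic annuli, (J₀) gives
$$\int_{d(x,y)>r}J(x,y)\,\mu(dy)\le\frac C{\phi(r)}.\tag{3.1}$$
It also gives
$$J(w,y)\le\frac C{v(z,r)\phi(r)}\qquad\text{if }d(z,w)\le r\text{ and }d(z,y)>2r.\tag{3.2}$$

The first lemma disposes of null sets.

**Lemma 5.** *Under (spread) and (L¹), $P_t(x,\cdot)\ll\mu$ for all $x$ and all $t>0$. Consequently, if (J≤) or the first inequality of (UJS) is assumed, we may suppose that it holds at every pair $x\neq y$.*

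*Proof.* Let $\mu(Z)=0$ and put $a(t)=\sup_xP_t(x,Z)$. For $t<T$, the set $\{z:P_{t/2}(z,Z)>0\}$ is null by (L¹). Hence (spread) gives $a(t)\le(1-\varepsilon)a(t/2)$. Iterating gives $a(t)=0$, and the semigroup property extends this to all $t$.

Thus changing $J$ on a $\mu\otimes\mu$-null set does not affect (2.2). Take a Borel null set containing all pairs where the assumed inequalities fail. Add to it $M\times\{y\}$ for each $y$ at which its section is not null. Set $J=0$ on the resulting null set. ∎

**Lemma 6.** *Assume (mass) and (J₀). For all $x\in M$, $R>0$ and $0<t<T$,*
$$\mathbb P_x(\sigma_R\le t)\le Ct/\phi(R).\tag{3.3}$$
*If $X$ is a diffusion and $\beta_1>1$, then also*
$$\mathbb P_x(\sigma_R\le t)\le Ce^{-c\Phi(R,t)}.\tag{3.4}$$

*Proof.* Let $W_\ell$ be the event that a jump longer than $\ell$ occurs in $(0,t]\cap(0,\zeta)$. By (2.2) and (3.1), $\mathbb P_x(W_\ell)\le Ct/\phi(\ell)$.

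*Step 1: counting annuli.* Let $N\ge1$ be an integer and $\ell=R/(3N)$. We claim that
$$\mathbb P_x(\sigma_R\le t)\le\frac1{\varepsilon N}+\frac{Ct}{\phi(\ell)}.\tag{3.5}$$
If $\rho(t)>\varepsilon\ell$, this is trivial for large $C$. Otherwise, for $1\le j\le N$ put
$$G_j=\{\sigma_{3j\ell}\le t,\ d(x,X_{\sigma_{3j\ell}})\le(3j+1)\ell\}.$$
The strong Markov property and (mass) give
$$\mathbb P_x\big((3j-1)\ell<d(x,X_t)<(3j+2)\ell\big)\ge\varepsilon\,\mathbb P_x(G_j).$$
These annuli are disjoint, so $\sum_j\mathbb P_x(G_j)\le1/\varepsilon$. On $\{\sigma_R\le t\}\setminus W_\ell$ every $G_j$ occurs. This proves (3.5).

Put $\gamma=1/(1+\beta_2)$. Taking $N=\lceil(\phi(R)/t)^\gamma\rceil$ when $t\le\phi(R)$, we obtain
$$\mathbb P_x(\sigma_R\le t)\le C(t/\phi(R))^\gamma.\tag{3.6}$$
This bound is trivial when $t>\phi(R)$.

*Step 2: proof of (3.3).* We may assume $t\le\phi(R)$. Let $n=\lceil1/\gamma\rceil$ and $\ell=R/(2n)$. Define $\xi_0=0$ and
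$$\xi_{k+1}=\inf\{s\in[\xi_k,\zeta):d(X_s,X_{\xi_k})>\ell\}.$$
Outside $W_\ell$, we have $d(x,X_s)\le(2n-1)\ell<R$ whenever $s\le t$ and $s<\xi_n\wedge\zeta$. Hence $\{\sigma_R\le t\}\subset W_\ell\cup\{\xi_n\le t\}$. By the strong Markov property and (3.6),
$$\mathbb P_x(\xi_n\le t)\le\Big(\sup_z\mathbb P_z(\sigma_\ell\le t)\Big)^n\le Ct/\phi(R).$$

*Step 3: proof of (3.4).* Now let $\ell>0$ be arbitrary and $n=\lfloor R/\ell\rfloor$. Path continuity gives $\xi_n\le\sigma_R$. Put $t_0=t\wedge\kappa\phi(\ell)$, with the constant $\kappa$ so small that (3.3) gives $\mathbb P_z(\sigma_\ell\le t_0)\le1/4$ for all $z$. Then
$$\mathbb E_ze^{-2\sigma_\ell/t_0}\le\tfrac14+e^{-2}\le\tfrac12.$$
Therefore
$$\mathbb P_x(\sigma_R\le t)\le e^{2t/t_0}2^{-n}\le2e^2\exp\Big(\frac{2t}{\kappa\phi(\ell)}-\frac{R\log2}\ell\Big).$$
Optimize over $\ell$ and use (2.1). ∎

## 4. A mean value inequality

We use a standard iteration lemma [GG].

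**Lemma 7.** *Let $\omega:[0,1]\to[0,\infty)$ be bounded, and let $0<\gamma<1$, $q>0$ and $K\ge0$. Suppose that*
$$\omega(a)\le\gamma\,\omega(b)+K(b-a)^{-q}\qquad(0\le a<b\le1).$$
*Then $\omega(0)\le C(\gamma,q)K$.*

*Proof.* Choose $\lambda\in(0,1)$ with $\lambda^q>\gamma$, and iterate along $a_k=1-\lambda^k$. ∎

The next proposition uses neither symmetry nor (L¹).

**Proposition 8.** *Assume (mass), (spread) and (J₀). Let $0\le t<T$ and $R>0$, and put*
$$I=[(t-\phi(R))_+,t],\qquad D=\bar B(x,R).$$
*Let $u$ be caloric in $I\times D$. If $t<\phi(R)$, assume also that $u(0,\cdot)=0$ on $D$.*

*Let $U\supset D$ be Borel, and let $j$ be a Borel function with $J(z,y)\le j(y)$ for all $z\in D$ and $y\notin U$. Put*
$$\mathcal A=\sup_{s\in I}\int_Uu(s,\cdot)\,d\mu,\qquad\mathcal B=\int_I\int_{M\setminus U}j\,u(s,\cdot)\,d\mu\,ds.$$
*Then*
$$u(t,x)\le C\Big(\frac{\mathcal A}{v(x,R)}+\mathcal B\Big).$$

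*Proof.* We may assume $\mathcal A,\mathcal B<\infty$. For $0\le a\le1$, let $\omega(a)$ be the supremum of $u$ on
$$Q_a=[(t-a\phi(R))_+,t]\times\bar B(x,aR).$$
Fix $0\le a<b\le1$ and $(t',z)\in Q_a$. Put
$$h=b-a,\qquad r=hR/2,\qquad s=h\phi(R)\wedge\kappa\phi(r),\qquad\tau=s\wedge t'\wedge\sigma_r.$$
Here $\kappa\in(0,1]$ is a constant so small that (3.3) gives $\mathbb P_z(\sigma_r\le s\wedge t')\le\varepsilon/2$. We have $u(t',z)=\mathbb E_zY$, where $Y=u(t'-\tau,X_\tau)$.

*Long jumps.* Let $F$ be the event that $X_\tau\in M\setminus\bar B(z,2r)$. Off $F$, either $X_\tau=\partial$ or $(t'-\tau,X_\tau)\in Q_b$, so $Y\le\omega(b)$. On $F$, the process jumps at time $\tau$ from $\bar B(z,r)$. Apply (2.2), using (3.2) for landing points in $U$ and the bound $j$ for the others. This gives
$$\mathbb E_z[Y;F]\le\frac{Cs\mathcal A}{v(z,r)\phi(r)}+\mathcal B\le\frac{C\mathcal A}{v(z,\rho(s))}+\mathcal B.$$

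*A good event.* Put $\lambda=\mathcal A/(\varepsilon v(z,\rho(s)))$. We find an event $G$ with $\mathbb P_z(G)\ge\varepsilon/2$ on which $Y\le\lambda$.

Suppose first that $s\le t'$. By Chebyshev's inequality, the set
$$A=\{y\in U:u(t'-s,y)>\lambda\}$$
has measure at most $\varepsilon v(z,\rho(s))$. By (spread), $\mathbb P_z(X_s\notin A)\ge\varepsilon$. Take $G=\{\sigma_r>s,\ X_s\notin A\}$.

Suppose next that $s>t'$. Then $t<\phi(R)$, since otherwise $t'\ge(1-a)\phi(R)\ge s$. Take $G=\{\sigma_r>t'\}$. On this event $Y=u(0,X_{t'})=0$.

*Iteration.* The scaling assumptions give $v(z,\rho(s))\ge ch^qv(x,R)$ for a fixed $q>0$. Combining the estimates above, we get
$$\omega(a)\le\Big(1-\frac\varepsilon2\Big)\omega(b)+Ch^{-q}\Big(\frac{\mathcal A}{v(x,R)}+\mathcal B\Big).$$
Since $\omega(0)=u(t,x)$, Lemma 7 completes the proof. ∎

## 5. Proof of Theorem 2

### Part (i), and (c) ⇒ (a)

By Lemma 5 we may assume (J₀). Let $\mu(A)<\infty$. Apply Proposition 8 to $u(s,z)=P_s(z,A)$ with $U=M$. Here $\mathcal B=0$, and $\mathcal A\le\Lambda\mu(A)$ by (L¹). Taking $R=\rho(t)$ gives
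$$P_t(x,A)\le\frac{C\mu(A)}{v(x,\rho(t))}.\tag{5.1}$$
For every $R>0$ and $0\le s<T$, the same proposition gives
$$P_s(z,A)\le\frac{C\mu(A)}{v(z,R)}\qquad\text{if }A\cap\bar B(z,R)=\emptyset.\tag{5.2}$$

Now let $A\cap\bar B(x,3R)=\emptyset$. By the strong Markov property,
$$P_t(x,A)=\mathbb E_x\big[P_{t-\sigma_R}(X_{\sigma_R},A);\ \sigma_R\le t\big].$$
When $X_{\sigma_R}\in\bar B(x,2R)$, use (5.2). For the remaining part, use (2.2), (3.2) and (L¹). We obtain
$$P_t(x,A)\le\frac{C\mu(A)}{v(x,R)}\Big(\mathbb P_x(\sigma_R\le t)+\frac t{\phi(R)}\Big),\tag{5.3}$$
and the last term is absent for a diffusion.

Use (5.1) for subsets of $\bar B(x,3\rho(t))$. Use (5.3) for subsets of $\{3R<d(x,\cdot)\le6R\}$, where $R=2^k\rho(t)$ and $k\ge0$. With (3.4) and (2.1), this proves (i). With (3.3), it proves (UHK) under (c). Finally, (mass) gives $P_t(x,M)\ge\varepsilon$.

### (a) ⇒ (b)

By (VD) and dyadic summation,
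$$h_t(x,y)\asymp h_t(y,x),\qquad\int_Mh_t(x,y)\,\mu(dy)\le C,\qquad\int_{d(x,y)\ge r}h_t(x,y)\,\mu(dy)\le\frac{Ct}{\phi(r)}.$$
The first two facts give (L¹).

Let $c_0=\inf P_t(x,M)$. By the third fact, $B=B(x,K\rho(t))$ satisfies $P_t(x,B)\ge c_0/2$ for a large constant $K$. Let $G\subset B$ be the set where the density of $P_t(x,\cdot)$ is at least $c_0/(4\mu(B))$. Then $P_t(x,G)\ge c_0/4$. The density is at most $C/V(x,\rho(t))$, so $\mu(G)\ge cV(x,\rho(t))$. This proves (PLE), and hence (mass).

To prove (J≤), fix $x_0\ne y_0$. Put $\ell=d(x_0,y_0)$, and for $r<\ell/6$ let
$$B=B(x_0,r),\qquad B'=B(y_0,r),\qquad g(z)=\int_{B'}J(z,y)\,\mu(dy).$$
Let $S$ be the time of the first jump from $B$ to $B'$. It is almost surely positive. For $x\in B$ and small $t$, formula (2.2), (mass) and (UHK) give
$$\varepsilon\int_0^t\mathbb E_x[(g\mathbf 1_B)(X_s);\,s<S]\,ds=\varepsilon\,\mathbb P_x(S\le t)\le P_t(x,B(y_0,2r))\le\frac{Ct\,\mu(B')}{V(x_0,\ell)\phi(\ell)}.\tag{5.4}$$

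Consider the functionals
$$f\mapsto\int_B\mathbb E_x[(f\mathbf 1_B)(X_s);\,s<S]\,\mu(dx).$$
They have norm at most $\Lambda$ on $L^1(B)$. As $s\downarrow0$ they converge to $\int_Bf\,d\mu$ for bounded continuous $f$, and hence for all $f\in L^1(B)$.

Integrate (5.4) over $x\in B$, bound $g$ below by $g\wedge n$, and divide by $t$. Letting $t\downarrow0$ and then $n\to\infty$ gives
$$\operatorname{avg}_{B\times B'}J\le\frac C{V(x_0,\ell)\phi(\ell)}.$$
Lebesgue's differentiation theorem on the doubling space $M\times M$ yields (J≤).

The implication (b) ⇒ (c) was noted in Section 2. The last assertion of the theorem follows from (i), since (UE) implies (UHK) by (2.1) and (VD). ∎

## 6. From the killed lower bound to the Harnack inequality

**Proposition 9.** *Assume (VD), $T=\infty$ and (NDL). Suppose that (J≤) and the first inequality of (UJS) hold at every pair $x\neq y$. Then (PHI) holds.*

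*Proof.* Condition (NDL) implies (mass) and (spread), so Proposition 8 is available. Fix $x_0$ and $t_0$, and put $r_0=\rho(t_0)$ and $U=B(x_0,\delta r_0/2)$. Choose a constant $\eta\le\delta/4$ so small that $r_0+L\rho(5t_0)<r_0/\eta$.

Let $u$ be caloric in $[0,5t_0]\times B(x_0,r_0/\eta)$. Let $H$ be its value at any point $(t_+,x_+)\in[4t_0,5t_0]\times U$. Applying (NDL) from $x_+$ with time $t_+-s\in[t_0,5t_0]$ gives
$$\int_Uu(s,\cdot)\,d\mu\le CH\,V(x_0,r_0)\qquad(0\le s\le3t_0).\tag{6.1}$$

Fix $(t,x)\in[t_0,2t_0]\times B(x_0,\delta r_0/4)$. Put $t_1=\theta t_0$, where the constant $\theta\le1$ is so small that $(L+1)\rho(2t_1)\le\delta r_0/4$. Let
$$R=\delta\rho(t_1)/4,\qquad\bar J(y)=\operatorname{avg}_{B(x,2R)}J(\cdot,y).$$
If $z\in\bar B(x,R)$ and $y\notin U$, then $d(z,y)\ge2R$. So (UJS) gives $J(z,y)\le C\bar J(y)$.

Let $w\in B(x,R)$ and $\tau=2t_1\wedge\sigma_{L\rho(2t_1)}$. Since $\bar B(w,L\rho(2t_1))\subset U$, the caloric identity and (2.2) give
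$$u(t+t_1,w)\ge\mathbb E_w\int_0^{\tau\wedge\zeta}\!\!\int_{M\setminus U}J(X_s,y)\,u(t+t_1-s,y)\,\mu(dy)\,ds.$$
Keep only the times $s\in[t_1,2t_1)$. For these, $B(x,2R)\subset B(w,\delta\rho(s))$, so (NDL) gives
$$u(t+t_1,w)\ge c\int_{t-t_1}^t\int_{M\setminus U}\bar J\,u(s,\cdot)\,d\mu\,ds.$$
Averaging over $w\in B(x,R)$ and using (6.1), we see that the last integral is at most $CH$.

Now apply Proposition 8 with $j=C\bar J$, noting that $\phi(R)\le t_1\le t$. We have just shown that $\mathcal B\le CH$, and (6.1) gives $\mathcal A\le CH\,V(x,R)$. Hence $u(t,x)\le CH$. ∎

## 7. Proof of Theorem 1

Without (L¹), the measure $\mu(A)$ no longer controls $P_t(x,A)$. We use instead
$$m_A(t)=\sup_{z\in M}P_t(z,A),$$
which is nonincreasing in $t$. Since (NLE) implies (mass) and (spread), Lemma 6 and Proposition 8 apply. The semigroup property and (NLE) also give
$$\int_{B(z,\delta\rho(q))}P_s(w,A)\,\mu(dw)\le C\,V(z,\rho(q))\,P_{s+q}(z,A)\qquad(s\ge0,\ q>0).\tag{7.1}$$

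*Step 1: decay away from $A$.* Let $d(z,A)>\rho(t)$ and $s\le t$. Apply Proposition 8 at $(s,z)$ with $R=\delta\rho(t)/2$ and $U=B(z,\delta\rho(t))$. Bound $\mathcal A$ by (7.1), choosing $q\in[t,2t]$ so that the final time is $2t$. We get
$$P_s(z,A)\le CP_{2t}(z,A)\le Cm_A(t).$$

Now suppose $\ell=d(z,A)\ge3\rho(t)$. To reach $A$, the process must first pass the time $\sigma_{\ell/2}$. At that time it is still at distance greater than $\rho(t)$ from $A$. The preceding bound, the strong Markov property and (3.4) give
$$P_s(z,A)\le Cm_A(t)\,e^{-c\Phi(d(z,A),t)}\qquad(s\le t,\ d(z,A)\ge3\rho(t)).\tag{7.2}$$
For $s=t$, this holds for every $z$ after enlarging $C$, by (2.1).

*Step 2: all points near $A$ nearly attain the supremum.* By (7.2) and (2.1), there is a constant $K$ with the following property. For every $s>0$ and every $A\subset B(y,\rho(s))$, we have $P_s(\cdot,A)\le m_A(s)/2$ outside $B(y,K\rho(s))$. The supremum defining $m_A(s)$ may therefore be taken over that ball.

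Choose $\theta\le1/2$ such that $(K+2)\rho(\theta t)\le\delta\rho(t/2)$ for all $t$. Fix $t$, put $B_y=B(y,\rho(\theta t))$, and let $A\subset B_y$. Apply Proposition 8 at time $\theta t$ and at each point of $B(y,K\rho(\theta t))$, with $R=\rho(\theta t)$ and $U=B(y,(K+1)R)$. This gives
$$m_A(t)\le m_A(\theta t)\le\frac C{V(y,\rho(t))}\sup_{s\le\theta t}\int_UP_s(w,A)\,\mu(dw).$$
For $x\in B_y$ we have $U\subset B(x,\delta\rho(t/2))$. So (7.1) with $q=t-s$ yields
$$m_A(t)\le C\inf_{x\in B_y}P_t(x,A)\qquad(A\subset B_y).\tag{7.3}$$

*Step 3: the estimates.* Integrate (7.3) over $x\in B_y$, and integrate (7.2) with $s=t$ over $z\in M$. Together these give
$$\mu_t(A)\asymp V(y,\rho(t))\,m_A(t)\qquad(A\subset B_y).\tag{7.4}$$
In particular $\mu_t$ is finite on each $B_y$, and hence on every ball.

Choose $\delta'\le\delta$ with $\delta'\rho(t)\le\rho(\theta t)$ for all $t$. Then (7.3) and (7.4), with $y=x$, give the lower bound in (2.3).

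For any $x\in M$ and $A\subset B_y$, (7.2) and (7.4) give
$$P_t(x,A)\le\frac{Ce^{-c\Phi(d(x,B_y),t)}}{V(y,\rho(t))}\,\mu_t(A).$$
For $y'\in B_y$ we have $d(x,y')\le d(x,B_y)+2\rho(t)$. Also
$$V(x,\rho(t))\le C\big(1+d(x,y)/\rho(t)\big)^\alpha V(y,\rho(t)).$$
By (2.1), the upper bound in (2.3) follows on $B_y$, with a smaller $c$. Countably many such balls cover $M$, so it holds on $M$.

Thus (L¹) implies (UE). Conversely, integrating (UE) in $x$ gives (L¹).

*Step 4: (NDL) and (PHI).* Let $A\subset B(x,\delta'\rho(t))$. For a large constant $L$, the strong Markov property, (7.2) and (7.3) give
$$\mathbb P_x(X_t\in A,\ \sigma_{L\rho(t)}\le t)\le Ce^{-cL}m_A(t)\le\tfrac12P_t(x,A).$$
Together with (NLE), this proves (NDL). Proposition 9 gives (PHI). ∎

## 8. Proof of Theorem 3

The idea is as follows. After a jump whose landing point is spread over a large ball, the process is unlikely to be in any prescribed small ball at any later time. So the paths responsible for (mass) mostly make no such jumps. Decomposing at the *last* such jump then bounds the rate of these jumps.

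**Lemma 10.** *Assume (VD), (RVD), $T=\infty$, (mass) and $\Lambda^{-1}\mu\le\mu_t\le\Lambda\mu$. For every $\eta\in(0,1)$ there is $C_\eta$ with the following property. If $B=B(x,r)$, $B'=B(y,r)$ and $r\le d(x,y)/4$, then*
$$\operatorname{avg}_{B\times B'}J\le\eta\,\operatorname*{ess\,sup}_{B\times B'}J+\frac{C_\eta}{V(x,r)\phi(r)}.$$

*Proof.* Let $H$ be the essential supremum. We may assume $0<H<\infty$. Define
$$\Gamma_0=(B\times B')\cap\{J\le H\},\qquad E=\Big\{z\in B:\int(\mathbf 1_{\Gamma_0}J)(z,w)\,\mu(dw)>\eta H\mu(B')\Big\}.$$
Put $\Gamma=\Gamma_0\cap(E\times B')$ and $J_\Gamma=\mathbf 1_\Gamma J$. Then
$$\iint_{B\times B'}J\,d\mu\,d\mu\le\eta H\mu(B)\mu(B')+\iint J_\Gamma\,d\mu\,d\mu.\tag{8.1}$$
Moreover, for all $z$ and $w$,
$$J_\Gamma(z,w)\le\frac1{\eta\mu(B')}\int J_\Gamma(z,w')\,\mu(dw').\tag{8.2}$$

Let $S_1,S_2,\dots$ be the successive times $s<\zeta$ at which $(X_{s-},X_s)\in\Gamma$, with the value $\infty$ when there are no more. These jumps have length at least $2r$, so the times do not accumulate before $\zeta$.

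*Step 1: after such a jump, small sets are unlikely.* Let $D$ be Borel, $z\in M$ and $s\ge0$. The strong Markov property and (2.2) give
$$\mathbb P_z(S_1\le s,\ X_s\in D)=\mathbb E_z\int_0^{s\wedge S_1\wedge\zeta}\!\!\int J_\Gamma(X_q,w)\,P_{s-q}(w,D)\,\mu(dw)\,dq.$$
Insert (8.2) and use $\mu_{s-q}(D)\le\Lambda\mu(D)$. Applying (2.2) once more, we obtain
$$\mathbb P_z(S_1\le s,\ X_s\in D)\le\frac{\Lambda\mu(D)}{\eta\mu(B')}\,\mathbb P_z(S_1\le s)\le\frac{\Lambda\mu(D)}{\eta\mu(B')}.\tag{8.3}$$
This bound does not depend on $H$.

*Step 2: the process can stay close without such jumps.* By (RVD) and (VD), there is $\theta=\theta(\eta)\in(0,1/2)$ such that
$$V(y',2\theta r)\le\frac{\varepsilon\eta}{2\Lambda}\,\mu(B')\qquad\text{for all }y'\in B'.$$
Fix $y'\in B'$ and put
$$D_0=B(y',\theta r),\qquad D=B(y',2\theta r),\qquad t=\phi(\varepsilon\theta r).$$
Subtracting (8.3) from the bound given by (mass), we get
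$$\mathbb P_w(X_s\in D,\ S_1>s)\ge\varepsilon/2\qquad(w\in D_0,\ 0\le s\le t).\tag{8.4}$$

*Step 3: the last jump.* The events $\{S_k\le t<S_{k+1}\}$ are disjoint. Apply the strong Markov property at each $S_k$, then (8.4), then (2.2):
$$\begin{aligned}
P_t(z,D)&\ge\sum_{k\ge1}\mathbb P_z(S_k\le t<S_{k+1},\ X_t\in D)\\
&\ge\frac\varepsilon2\sum_{k\ge1}\mathbb P_z(S_k\le t,\ X_{S_k}\in D_0)\\
&=\frac\varepsilon2\,\mathbb E_z\int_0^{t\wedge\zeta}\!\!\int_{D_0}J_\Gamma(X_q,w)\,\mu(dw)\,dq.
\end{aligned}$$
Integrate over $z\in M$ and use $\Lambda^{-1}\mu\le\mu_q\le\Lambda\mu$. This gives
$$\Lambda\mu(D)\ge\frac{\varepsilon t}{2\Lambda}\iint_{M\times D_0}J_\Gamma\,d\mu\,d\mu.$$
By (VD), at most $C(\theta)$ balls of the form $D_0$ cover $B'$. Summing over them gives
$$\iint J_\Gamma\,d\mu\,d\mu\le C_\eta\,\mu(B')/\phi(r).$$
Combine this with (8.1). ∎

### Proof of Theorem 3(i)

Fix $x_0\ne y_0$ and put $R=d(x_0,y_0)/8$. For $0\le a\le1$, let $\omega(a)$ be the essential supremum of $J$ on
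$$Q_a=B(x_0,(1+a)R)\times B(y_0,(1+a)R).$$
Every $(x,y)\in Q_1$ has $d(x,y)\ge4R$. Condition (AJ) with $r=R$ shows that $\omega(1)<\infty$, because $J$ is integrable on $B(x_0,3R)\times B(y_0,3R)$.

Let $0\le a<b\le1$ and $r=(b-a)R$. For $(x,y)\in Q_a$ we have $B(x,r)\times B(y,r)\subset Q_b$. Combining (AJ) with Lemma 10 for $\eta=1/(2C_J)$, where we may assume $C_J\ge1$, gives
$$\omega(a)\le\frac12\,\omega(b)+\frac{C(b-a)^{-\alpha-\beta_2}}{V(x_0,R)\phi(R)}.$$
By Lemma 7, $\omega(0)\le C/(V(x_0,R)\phi(R))$. Countably many sets of the form $Q_0$ cover the complement of the diagonal. This proves (J≤). ∎

### Proof of Theorem 3(ii)

Integrating (NLE) in $x$ and using (VD) gives $\mu_t\ge c\mu$. Since (UJS) implies (AJ), part (i) gives (J≤). Theorem 2 then gives (UHK).

Let $A\subset B(x,\delta\rho(t))$ and $L\ge2$. If $d(z,x)\ge L\rho(t)$ and $s\le t$, then (UHK) and (VD) give
$$P_s(z,A)\le CL^{-\beta_1}\frac{\mu(A)}{V(x,\rho(t))}.$$
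By the strong Markov property, the same bound holds for $\mathbb P_x(X_t\in A,\ \sigma_{L\rho(t)}\le t)$. For large $L$, subtracting it from (NLE) gives (NDL). Finally, Lemma 5 and Proposition 9 give (PHI). ∎

## 9. Proof of Corollary 4

We use the following standard facts about regular symmetric Dirichlet forms [FOT, Chapters 4 and 5]. Here "q.e." means outside an exceptional set.

- Formula (2.2) holds for q.e. $x$, with $J$ a constant multiple of the density of the jump measure. For a local form, the paths are continuous on $[0,\zeta)$ for q.e. starting point.
- The functions $P_t1$ and $P_tg$, for bounded Borel $g\in L^2$, are finely continuous q.e.
- A function that is finely continuous q.e., and nonnegative a.e. on an open set, is nonnegative q.e. on that set.
- A countable union of exceptional sets lies in a Borel properly exceptional set $\mathcal N$. This set is $\mu$-null, and $X$ restricts to $M\setminus\mathcal N$.

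Symmetry gives $\mu_t=(P_t1)\mu$. Hence (L¹) holds, and (mass) implies $\mu_t\ge\varepsilon\mu$.

**Lemma 11.** *Suppose that (mass) and (spread) hold for each $t<T$ and almost every $x$. Then, with new constants, they hold for all $t<T$ and all $x$ outside one properly exceptional set. Under (VD), the same is true of (NLE).*

*Proof.* Let $z$ range over a countable dense set and $q$ over the rationals in $(0,T)$. Let $O$ range over the finite unions of members of a countable base of relatively compact open sets. Put $B^*=B(z,2\rho(q)/\varepsilon)$.

The following inequalities hold a.e. on $B(z,\rho(q))$, and hence q.e. there:
$$P_q1-P_q\mathbf 1_{O\setminus B^*}\ge\varepsilon,\qquad\qquad P_q\mathbf 1_O\le1-\varepsilon\quad\text{if }\mu(O)\le c\varepsilon\,v(z,\rho(q)).$$
Put all their exceptional sets into $\mathcal N$. Fix $x\notin\mathcal N$ and $t<T$, and let $q\in(t,T)$ be rational. Monotone convergence gives
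$$P_q(x,B(x,3\rho(q)/\varepsilon))\ge\varepsilon.$$
It also gives $P_q(x,O)\le1-\varepsilon$ for every open set $O$ with $\mu(O)\le c'\varepsilon\,v(x,\rho(t))$.

Let $q\downarrow t$. Right continuity of the paths and Fatou's lemma give
$$P_t(x,\bar B(x,4\rho(t)/\varepsilon))\ge\varepsilon,\qquad P_t(x,O)\le1-\varepsilon.$$
The first bound is (mass). The second gives (spread), by outer regularity of $\mu$.

Now assume (VD) and the a.e. form of (NLE). By what we have just proved and Lemma 5, $P_s(x,\cdot)\ll\mu$ for $x\notin\mathcal N$. Take $s=\theta t$, with a constant $\theta\le1/2$ such that $\rho(s)/\varepsilon\le\delta\rho(t/2)/2$. For $A\subset B(x,\delta\rho(t/2)/2)$,
$$P_t(x,A)\ge\int_{B(x,\rho(s)/\varepsilon)}P_{t-s}(z,A)\,P_s(x,dz)\ge\frac{c\,\mu(A)}{V(x,\rho(t))}.$$
This is (NLE) at $x$. ∎

Removing $\mathcal N$ does not change the volumes of balls. Applying Theorems 2 and 3 on $M\setminus\mathcal N$ therefore proves all the implications in (i) and (ii) that start from a lower bound.

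For the converses, the derivation of (PLE) in Section 5 works separately for each $(t,x)$, so it applies almost everywhere. Lemma 11 then gives (mass) everywhere. The derivation of (J≤) uses (UHK) only after integration in $x$, so it also applies. Finally, (J≤) implies (AJ).

For (iii) we use [CKW2, Theorem 1.20]. In the present setting, it states that $\mathrm{PHI}(\phi)$ is equivalent to (UJS) together with the following bound on the Dirichlet heat kernels of balls $B=B(x_0,r)$. For some $\eta\in(0,1)$,
$$p^B_t(x,y)\ge\frac c{V(x_0,\rho(t))}\qquad\big(t\le\phi(\eta r),\ x,y\in B(x_0,\eta\rho(t))\setminus\mathcal N\big).\tag{9.1}$$

Clearly (9.1) implies (NLE). Conversely, (NLE) and (UJS) give (UHK) and (NDL), by Lemma 11 and Theorem 3. For small $\eta$, and $t,x$ as in (9.1), condition (NDL) gives $p^B_{t/2}(x,\cdot)\ge c/V(x_0,\rho(t))$ a.e. on $B(x_0,\eta\rho(t))$. The same holds with $y$ in place of $x$. The identity
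$$p_t^B(x,y)=\int p^B_{t/2}(x,z)\,p^B_{t/2}(y,z)\,\mu(dz)$$
now gives (9.1). ∎

## 10. Sharpness

In all four examples, $\phi(r)=r^2$ and $T=\infty$.

**1. (PLE) is strictly weaker than (NLE).** Consider Brownian motion on the connected sum of two copies of $\mathbb R^n$, with $n\ge3$. It is conservative and satisfies (VD) and (UE), but not (PHI); see [GS2]. So (PLE) holds by Theorem 2, while (NLE) fails by Theorem 1.

**2. The measure $\mu_t$ in (2.3) cannot be replaced by $\mu$.** On $\mathbb R^n$ with Lebesgue measure, take the generator $w^{-1}\operatorname{div}(w\nabla)$, where $w(x)=(1+|x|^2)^{-\gamma/2}$ and $0<\gamma<n$. This diffusion satisfies two-sided Gaussian bounds with respect to $w\,dx$ [GS1]. Its Lebesgue density is therefore comparable to
$$w(y)\Big/\int_{B(y,\sqrt t)}w\,dx\qquad\text{for }|x-y|\le\sqrt t.$$
Averages of $w$ over balls centered at $y$ are at most $Cw(y)$, so (NLE) holds. But at $x=y=0$ the density is comparable to $t^{-(n-\gamma)/2}$ for $t\ge1$, so (UE) fails.

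**3. Some hypothesis on the jumps is needed.** Add to Brownian motion on $\mathbb R^n$ an independent compound Poisson process $Z$. Choose its Lévy density to be even, integrable, essentially unbounded, and supported in $\{1\le|h|\le2\}$. By Chebyshev's inequality, $|Z_t|\le C\sqrt t$ with probability at least $1/2$. So the sum is a symmetric process satisfying (NLE). Condition (J≤) fails, and hence (UHK) fails by Theorem 2.

**4. (RVD) cannot be dropped from Theorem 3.** Take the ladder $\mathbb Z\times\{0,1\}$ with the graph metric and counting measure. Let horizontal jumps have rate $1$, and let the $k$-th rung have rate $1+|k|$. Then (VD) and (UJS) hold.

The horizontal coordinate is a simple random walk. For $t\ge1$, given the horizontal path, each level has probability at least $(1-e^{-2})/2$. For $t\le1$, we have $P_t(x,\{x\})\ge e^{-2}/2$. Thus (NLE) holds. Since $J$ is unbounded, (J≤) fails.
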